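\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\Ts}{T^{*}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of instantaneous complete blow-up\\
for the doubly critical heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Dirichlet problem for $u_t-\Delta u=u^p$, $p=1+2/d$, with
nonnegative $L^1$ data. Torebek recently answered Open Problem~5 of Brezis
and Cazenave by comparing the lifespans of truncated data, from above and
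from below, with existence times of integral solutions. We derive both
comparisons from one elementary fact: if $v$ is a subsolution for the
source $\theta v^p$, then $v+\eps tv^p$ is a subsolution when the
coefficient is raised to $\theta+\eps$. No transformation of an unbounded
solution is needed. A short energy estimate replaces the appeal to the
Baras--Cohen theorem, and shows that the two formulations of the problem
are equivalent whether or not the domain is convex. We also reduce the
critical concentration estimate to a single induction.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Fix a smooth bounded domain $\Omega\subset\R^d$, $d\ge1$. Our subject is
the problem
\begin{equation}\label{P}
\begin{cases}
 u_t-\Delta u=u^p & \text{in }(0,T)\times\Omega,\\
 u=0 & \text{on }(0,T)\times\partial\Omega,\\
 u(0)=u_0 & \text{in }\Omega,
\end{cases}
\qquad p=1+\frac2d .
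\end{equation}
A \emph{datum} will always mean a nonnegative function in $L^1(\Omega)$,
and $S(t)$ denotes the Dirichlet heat semigroup.

Two existence times are attached to \eqref{P}. For a bounded datum $w_0$,
the lifespan of the classical solution is $\Tmax(w_0)$. For any datum
$u_0$, an \emph{integral solution} on $(0,T)$ is a measurable, a.e.\
finite function $u\ge0$ with
\begin{equation}\label{integral}
 u(t)=S(t)u_0+\int_0^tS(t-s)u(s)^p\dd s
\end{equation}
a.e.\ in $(0,T)\times\Omega$, and $\Ts(u_0)$ is the supremum of the $T$
for which one exists. Here and below $\sup\emptyset=0$.

Write $u_{0,n}=\min\{u_0,n\}$, and let $U_n$ be the global solution
obtained when $u^p$ is replaced in \eqref{P} by $g_n(u)=\min\{u^p,n\}$.
A datum may have the following properties:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\lim_n\Tmax(u_{0,n})=0$;
\item $\lim_nU_n=\infty$ at every point of $(0,\infty)\times\Omega$;
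\item $\Ts(u_0)=0$.
\end{enumerate}
In their Open Problem~5, Brezis and Cazenave \cite[Section~7.5]{BC96}
asked for a datum with property (i), or with property (ii). Torebek
\cite{To26} settled the question and related the three properties to each
other. Some of his statements involve the complete blow-up property
\begin{equation}\label{CB}\tag{CB}
 \Ts(w_0)=\Tmax(w_0)\qquad\text{for all bounded data }w_0 .
\end{equation}
The purpose of this note is to give a simpler proof of his results.

\subsection{Main results}

The theorems are those of \cite{To26} and carry the same letters. In
Theorem~\ref{thm:A}(c) we have dropped the assumption that $\Omega$ is
convex or that \eqref{CB} holds.

\begin{maintheorem}[Open Problem 5]\label{thm:A}
For every datum $u_0$ the following hold.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Properties \textnormal{(ii)} and \textnormal{(iii)} are equivalent,
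 and they imply \textnormal{(i)}.
\item Property \textnormal{(i)} implies $\Ts(\kappa u_0)=0$ for all
 $\kappa>1$.
\item In every smooth bounded domain \eqref{CB} is true, and
 \textnormal{(i)}, \textnormal{(ii)}, \textnormal{(iii)} are equivalent.
\item All three properties hold for the datum of \cite[Theorem~11]{BC96}.
\end{enumerate}
\end{maintheorem}

The underlying result describes the limit $U=\lim_nU_n$ and the limit of
the lifespans.

\begin{maintheorem}[The two truncations]\label{thm:B}
Let $u_0$ be a datum.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item For $t>\Ts(u_0)$ we have $U(t)\equiv\infty$, and for $0<t<\Ts(u_0)$
 we have $U(t)\in L^1_{\rm loc}(\Omega)$. On $(0,\Ts(u_0))$ the function
 $U$ is an integral solution. It lies a.e.\ below every integral solution
 with datum $u_0$.
\item Whenever $\kappa>1$,
 \begin{equation}\label{sandwich}
  \Ts(\kappa u_0)\le\lim_{n\to\infty}\Tmax(u_{0,n})\le\Ts(u_0).
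 \end{equation}
 In the right inequality, $u_{0,n}$ may be replaced by any bounded data
 $w_n\uparrow u_0$ a.e.
\item Property \eqref{CB} is necessary and sufficient for the right
 inequality in \eqref{sandwich} to be an equality for all data.
\item Put $\kappa_*=\sup\{\kappa>0:\Ts(\kappa u_0)>0\}$. The datum
 $\kappa u_0$ has properties \textnormal{(i)--(iii)} if $\kappa>\kappa_*$,
 and does not have property \textnormal{(i)} if $0<\kappa<\kappa_*$.
\end{enumerate}
\end{maintheorem}

The last theorem is not needed for the first two. We include it because
it yields to the same kind of argument.

\begin{maintheorem}[Concentration]\label{thm:C}
For a suitable dimensional constant $C_d\ge1$ the following holds. If a
datum $u_0$ has mass $\mu>0$ in $B_\rho(x_0)$, where $x_0\in\Omega$, and
\[
 \tau:=C_d\rho^2\exp\big(C_d\mu^{-2/d}\big)<R_0^2,\qquad
 R_0:=\operatorname{dist}(x_0,\partial\Omega),
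\]
then $\Ts(u_0)\le\tau$. The power $-2/d$ of $\mu$ is optimal.
\end{maintheorem}

\subsection{Comments on the main results}

\begin{remark}[What is simplified]
The heart of Theorems~\ref{thm:A} and \ref{thm:B} is \eqref{sandwich}. In
\cite{To26} its two halves have separate proofs. The right half uses
Weissler's necessary condition and the first eigenfunction. The left half
applies a concave transformation to $U$. Since $U$ may be unbounded, this
requires a differential inequality for the truncated solutions, a passage
to the limit, and a further monotone iteration. Here both halves are
special cases of Lemma~\ref{lem:double}, whose proof manipulates only
bounded classical functions.
\end{remark}

\begin{remark}[On \eqref{CB}]
For convex domains, \cite{To26} takes \eqref{CB} from \cite{BCo87}. We
prove it instead. By Theorem~\ref{thm:B}(c) it follows that
\[
 \lim_{n\to\infty}\Tmax(u_{0,n})=\Ts(u_0)
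\]
for every datum in every smooth bounded domain. We claim no novelty for
\eqref{CB} itself, since complete blow-up for subcritical exponents is
classical; see \cite{BCo87} and \cite[Section~27]{QS19}.
\end{remark}

\subsection{Relation to the literature}

\emph{Torebek's paper.} We keep from \cite{To26} the semigroup argument
for Theorem~\ref{thm:B}(a), the idea of controlling monotone limits by a
bound of Weissler's type \cite{We81}, the treatment of the datum of
\cite{BC96}, and the formal deductions from \eqref{sandwich}. The
applications in \cite[Theorem~D and Corollary~E]{To26} are not revisited.

\emph{Subsolutions.} The closest precedent for Lemma~\ref{lem:double} is
due to Quittner and Souplet \cite[Lemma~1]{QS25}. They observe that
$v+\eps f(v)$ is a subsolution if $v$ solves $v_t-\Delta v=f(v)$ with $f$
convex. Finitely many iterations, followed by a smoothing estimate in
weighted spaces, then bound solutions that lie below a global one. We make
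two changes. A factor $t$ moves the cost of each step from the datum to
the coefficient of the source. Geometrically decreasing steps allow
infinitely many iterations, and these give a pointwise bound directly.
Such steps are Euler steps for $y'=y^p$, whose backward flow is the
concave transformation of \cite{To26}; that method comes from
\cite{BCMR96}, see also \cite{Ma98}.

\emph{Complete blow-up.} For bounded data, the comparison of the
solutions with data $w_0$ and $\kappa w_0$ goes back to Baras and Cohen
\cite{BCo87}, and so does its use in proving complete blow-up. The
differential inequality for the $L^2$ norm in Section~\ref{sec:A} is the
classical one of the energy method \cite{Le73,Ba77}.

\emph{Necessary conditions.} Solved for $\mu$, Theorem~\ref{thm:C} is the
logarithmic mass bound that Hisa and Ishige \cite{HI18} obtained for the
Cauchy problem; a proof by comparison with an ODE is in \cite{FHIL}. Our
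proof combines the doubling over scales of \cite{To26} with a lower bound
for the heat flow of the indicator of a ball, as in
\cite[Section~2]{LRSV16}. Working with $U$ itself removes the need for
Kaplan's criterion and for a reduction to bounded data.

\subsection{Strategy of the proofs}

Let $v$ be a subsolution with coefficient $\theta<1$, and let
$y=v(T,x)$. Passing from $v$ to $v+\eps tv^p$ doubles the value at $(T,x)$
if $\eps=y^{1-p}/T$, and it raises the coefficient by $\eps$. The costs of
successive doublings form a geometric series. If $y$ is large, all of them
can be paid out of $1-\theta$, and then $U(T,x)=\infty$. Hence $v$ obeys a
universal bound before $\Ts$. For $\theta=\kappa^{1-p}$ this gives the
left inequality in \eqref{sandwich}, and for $\theta=0$ the right one.

\section{Preliminaries}

\subsection{Notation and the heat semigroup}

The sum of the geometric series just mentioned involves the constant
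\[
 K:=\sum_{k\ge0}2^{k(1-p)}=\big(1-2^{1-p}\big)^{-1}.
\]
The kernel $G(t,x,y)$ of $S(t)$ is positive and continuous for $t>0$ and
$x,y\in\Omega$. Through it, $S(t)f$ is defined pointwise for every
measurable $f\ge0$, and the semigroup law persists by Tonelli's theorem.
We use the usual estimates \cite{Da89}
\begin{equation}\label{smooth}
 \|S(t)f\|_\infty\le(4\pi t)^{-\frac d{2q}}\|f\|_q\quad(1\le q\le\infty),
 \qquad
 \|\nabla S(t)f\|_2\le t^{-1/2}\|f\|_2 .
\end{equation}

\subsection{Bounded data}

Only the basic local theory is required \cite[Chapter~II]{QS19}. For
$T<\Tmax(w_0)$, the solution $w$ with bounded datum $w_0$ is bounded on
$(0,T]\times\Omega$ and belongs to
$C([0,T];L^1)\cap C^{1,2}((0,T]\times\overline\Omega)$. It is positive in
$\Omega$ unless $w_0=0$, and it depends monotonically and continuously on
$w_0\in L^\infty$. It may be restarted at any time, and it satisfies
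\eqref{integral} pointwise, so that $\Tmax(w_0)\le\Ts(w_0)$. If
$\Tmax(w_0)$ is finite, then $\|w(t)\|_\infty\to\infty$ as
$t\uparrow\Tmax(w_0)$. Finally, the energy
\[
 E(w(t))=\frac12\int_\Omega|\nabla w(t)|^2-\frac1{p+1}\int_\Omega w(t)^{p+1}
\]
is nonincreasing for $t>0$.

\subsection{The truncated problems and the minimal solution}

Because $g_n$ is bounded and Lipschitz, the Picard iterates
\[
 P_0=0,\qquad P_{k+1}(t)=S(t)u_0+\int_0^tS(t-s)g_n(P_k(s))\dd s
\]
converge to $U_n$ in $C([0,T];L^1)$ for every $T<\infty$. For $t>0$ the
function $U_n$ is a classical solution, continuous up to $\partial\Omega$,
and its Duhamel formula holds at every point.

\begin{lemma}\label{lem:min}
The sequence $U_n$ is nondecreasing, and its limit $U$ satisfies
\eqref{integral}, with values in $[0,\infty]$, at every point of
$(0,\infty)\times\Omega$. If $v$ is an integral solution on $(0,T)$ with a
datum $v_0\ge u_0$, then $U\le v$ a.e.\ in $(0,T)\times\Omega$. In
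particular $\Ts(v_0)\le\Ts(u_0)$.
\end{lemma}

\begin{proof}
The functions $g_n$ are nondecreasing and $g_n(s)\le g_{n+1}(s)\le s^p$.
By induction on $k$, the iterate $P_k$ is therefore nondecreasing in $n$
and at most $v$ a.e. The same is then true of $U_n$. Since
$g_n(U_n)\uparrow U^p$, monotone convergence gives \eqref{integral}. As
$U\le v<\infty$ a.e., $U$ is an integral solution on $(0,T)$.
\end{proof}

\section{Proof of Theorems~\ref{thm:A} and \ref{thm:B}}

\subsection{Proof of Theorem~\ref{thm:B}(a)}

Applying $S(T-t)$ to \eqref{integral} shows that $U(T)\ge S(T-t)U(t)$
everywhere in $\Omega$ for $0<t<T$. Suppose that $U(T,x)<\infty$ for some
$x$. Since $G$ is positive and continuous, $U(t)\in L^1_{\rm loc}(\Omega)$
for all $t<T$. Thus $U$ is an integral solution on $(0,T)$, and
$T\le\Ts(u_0)$. On the other hand, by Lemma~\ref{lem:min}, $U$ lies below
every integral solution and so is finite a.e.\ in
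$(0,\Ts(u_0))\times\Omega$. Hence almost every $T<\Ts(u_0)$ admits such a
point $x$, and all the assertions follow.\qed

\subsection{The doubling lemma}

Given a datum $u_0$, a time $T\in(0,\infty)$ and $\theta\ge0$, let
$\V_\theta=\V_\theta(u_0,T)$ be the set of functions
\[
 v\in C^{1,2}((0,T]\times\Omega)\cap C((0,T]\times\overline\Omega)
 \cap C([0,T];L^1(\Omega))
\]
that are bounded and positive in $(0,T]\times\Omega$ and satisfy
\[
 v_t-\Delta v\le\theta v^p,\qquad v|_{\partial\Omega}=0,\qquad v(0)\le u_0 .
\]
By the comparison principle,
\begin{equation}\label{comp}
 v\le U\quad\text{in }(0,T]\times\Omega\qquad\text{for every }v\in\V_1 .
\end{equation}
In detail, take $n\ge\sup v^p$, so that $v^p=g_n(v)$, and let $L$ be the
Lipschitz constant of $g_n$. Then $h=v-U_n$ satisfies
$h_t-\Delta h\le Lh_+$, whence $h(t)\le e^{L(t-s)}S(t-s)[h(s)_+]$ for
$0<s<t$. As $s\downarrow0$ we have $h(s)_+\to0$ in $L^1$, and so $h\le0$.

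\begin{lemma}[Doubling]\label{lem:double}
If $0<T<\Ts(u_0)$, $0\le\theta<1$ and $v\in\V_\theta(u_0,T)$, then
\[
 (1-\theta)\,T\,\|v(T)\|_\infty^{p-1}\le K .
\]
\end{lemma}

\begin{proof}
For all $\sigma\ge0$ and $\eps>0$,
\begin{equation}\label{step}
 z\in\V_\sigma\quad\Longrightarrow\quad z+\eps tz^p\in\V_{\sigma+\eps}.
\end{equation}
Indeed, the regularity and the initial and boundary values are unchanged.
Moreover $\Delta(z^p)\ge pz^{p-1}\Delta z$ and $1+pa\le(1+a)^p$ for
$a\ge0$, so
\begin{align*}
 (\partial_t-\Delta)(z+\eps tz^p)
 &\le\big(1+p\eps tz^{p-1}\big)\sigma z^p+\eps z^p\\
 &\le(\sigma+\eps)\big(1+\eps tz^{p-1}\big)^pz^p
 =(\sigma+\eps)(z+\eps tz^p)^p .
\end{align*}

Suppose the lemma is false. Since $v(T)$ is continuous and $U(T)$ is
finite a.e.\ by Theorem~\ref{thm:B}(a), there is $x\in\Omega$ such that
$U(T,x)<\infty$ and $y:=v(T,x)$ satisfies $(1-\theta)Ty^{p-1}>K$. Define
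\[
 \eps_k=\frac{(2^ky)^{1-p}}T,\qquad v_0=v,\qquad
 v_{k+1}=v_k+\eps_ktv_k^p .
\]
By induction $v_k(T,x)=2^ky$. Since $\sum_k\eps_k=Ky^{1-p}/T<1-\theta$,
every $v_k$ belongs to $\V_1$ by \eqref{step}. Now \eqref{comp} gives
$2^ky\le U(T,x)$ for all $k$, which is absurd.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}(b)--(d)}

\begin{proof}[Proof of \textnormal{(b)}]
\emph{Left inequality.} We may assume $u_0\ne0$. If $w$ is the classical
solution with datum $u_{0,n}$, then $v=\kappa w$ solves
$v_t-\Delta v=\kappa^{1-p}v^p$ with $v(0)\le\kappa u_0$.
Lemma~\ref{lem:double}, for the datum $\kappa u_0$ and
$\theta=\kappa^{1-p}$, gives
\[
 \|w(T)\|_\infty^{p-1}\le\frac K{(\kappa^{p-1}-1)T}
 \qquad\text{for }0<T<\min\{\Tmax(u_{0,n}),\Ts(\kappa u_0)\}.
\]
Hence $w$ cannot blow up before $\Ts(\kappa u_0)$.

\emph{Right inequality.} Let $w^{(n)}$ be the classical solutions with
bounded data $w_n\uparrow u_0$. Their lifespans decrease to some
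$T_\infty$, which we may assume positive. On $(0,T_\infty)$ the solutions
increase to a function $u$, which satisfies \eqref{integral} by monotone
convergence. Let $t,T>0$ with $t+T<T_\infty$. The datum $f=w^{(n)}(t)$ has
$\Ts(f)\ge\Tmax(f)>T$, and $S(\cdot)f\in\V_0(f,T)$ unless $f=0$.
Lemma~\ref{lem:double} with $\theta=0$ gives
\[
 S(T)w^{(n)}(t)\le(K/T)^{1/(p-1)} .
\]
The same bound then holds for $S(T)u(t)$. As $G>0$, $u(t)$ is finite a.e.
Thus $u$ is an integral solution on $(0,T_\infty)$, and
$T_\infty\le\Ts(u_0)$.
\end{proof}

\begin{proof}[Proof of \textnormal{(c)}]
Under \eqref{CB}, Lemma~\ref{lem:min} gives
$\Tmax(u_{0,n})=\Ts(u_{0,n})\ge\Ts(u_0)$, so equality holds on the right
of \eqref{sandwich}. Conversely, for bounded data this equality is
\eqref{CB}.
\end{proof}

\begin{proof}[Proof of \textnormal{(d)}]
For $\kappa>\kappa_*$, the datum $\kappa u_0$ has property (iii) by
definition, hence (ii) by (a) and (i) by (b). For $0<\kappa<\kappa_*$
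there is $\kappa'>\kappa$ with $\Ts(\kappa'u_0)>0$, and by (b) this number
is a lower bound for $\lim_n\Tmax(\min\{\kappa u_0,n\})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}\label{sec:A}

\begin{proof}[Proof of \textnormal{(a)}, \textnormal{(b)} and \textnormal{(d)}]
Theorem~\ref{thm:B}(a) shows that (ii) and (iii) are equivalent. The other
implications in (a) and (b) are read off from \eqref{sandwich}.

The datum in the proof of \cite[Theorem~11]{BC96} is chosen so that
$\int_0^1\int_\omega(S(s)u_0)^p\dd y\dd s=\infty$ for a ball
$\omega\Subset\Omega$. By \eqref{smooth} the integrand is bounded away
from $s=0$, so the integral diverges over every time interval $(0,t/2)$.
Given $t>0$ and $x\in\Omega$, let $c>0$ be the minimum of
$G(\cdot,x,\cdot)$ on $[t/2,t]\times\overline\omega$. From
\eqref{integral} and $U(s)\ge S(s)u_0$ we get
\[
 U(t,x)\ge c\int_0^{t/2}\!\!\int_\omega(S(s)u_0)^p\dd y\dd s=\infty .
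\]
This is (ii), and (a) gives the other two properties.
\end{proof}

At this point Open Problem~5 is answered in both formulations. What
follows takes the place of the Baras--Cohen theorem.

\begin{proof}[Proof of \textnormal{(c)}]
By part (a) and Theorem~\ref{thm:B}(c), it suffices to prove \eqref{CB}.
Suppose that a bounded datum $w_0$, with classical solution $w$, has
$T_0:=\Tmax(w_0)<T<\Ts(w_0)$.

\emph{Step 1: an $L^2$ bound.} For $0<\lambda<1$, the classical solution
$z$ with datum $\lambda w_0$ exists on $[0,T]$, by \eqref{sandwich} with
$\kappa=1/\lambda$. On $[0,T_0/2]$ it lies below the bounded function $w$,
so \eqref{integral} and \eqref{smooth} bound $\|\nabla z(T_0/2)\|_2$
independently of $\lambda$. Hence $E(z(t))\le E_1$ on $[T_0/2,T]$, with
$E_1>0$ independent of $\lambda$. On this interval, H\"older's inequality
shows that $Y=\|z\|_2^2$ satisfies
\[
 Y'=-4E(z)+\frac{2(p-1)}{p+1}\int_\Omega z^{p+1}\ge-4E_1+2aY^{1+1/d},
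 \qquad a:=\frac{p-1}{p+1}|\Omega|^{-1/d}.
\]
Let $t\in[T_0/2,T_0]$. Either $aY(t)^{1+1/d}<4E_1$, or $Y$ increases from
time $t$ on and $Y'\ge aY^{1+1/d}$ on $[t,T]$. In the second case
integration gives $Y(t)^{-1/d}\ge a(T-T_0)/d$. In both cases $Y(t)$ is
bounded independently of $t$ and $\lambda$. Letting $\lambda\uparrow1$, we
obtain $N:=\sup_{t<T_0}\|w(t)\|_2<\infty$.

\emph{Step 2: an $L^\infty$ bound.} Let $M$ be the supremum of $w$ on
$(0,T')\times\Omega$, where $T'<T_0$, and put $\delta=\frac12M^{-2/d}$.
For $t<T'$, use Duhamel's formula from the time $\max\{t-\delta,0\}$,
together with \eqref{smooth}. Taking the supremum over $t$ gives
\[
 M\le\|w_0\|_\infty+(4\pi\delta)^{-d/4}N+\delta M^p
 \le\|w_0\|_\infty+NM^{1/2}+\tfrac12M .
\]
So $M$ is bounded independently of $T'$, although $w$ blows up at $T_0$.
This contradiction proves \eqref{CB}.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}

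\subsection{A lower bound for the heat flow}

Put $\chi_t=t^{-d/2}\mathbf 1_{B_{\sqrt t}(x_0)}$. The value of $p$ enters
through the identity $\chi_t^p=\chi_t/t$.

\begin{lemma}\label{lem:ball}
There is $c=c(d)>0$ such that, for $\rho^2\le t\le R_0^2/16$ and $0<s<t$,
\[
 S(t)u_0\ge c\mu\chi_t,\qquad S(t-s)\chi_s\ge c\chi_t .
\]
\end{lemma}

\begin{proof}
Let $x\in B_{\sqrt t}(x_0)$ and $0<h\le t$. Then
$B_{3\sqrt h}(x)\subset\Omega$, so domain monotonicity and scaling give
\[
 G(h,x,y)\ge c_0h^{-d/2}\quad\text{for }|x-y|\le2\sqrt h,
 \qquad c_0:=\min_{|\eta|\le2}G_{B_3}(1,0,\eta)>0,
\]
where $G_{B_3}$ is the Dirichlet heat kernel of $B_3(0)$. The choice $h=t$
yields $S(t)u_0(x)\ge c_0\mu t^{-d/2}$.

Now take $h=t-s$. Since $\sqrt t\le\sqrt s+\sqrt h$, the point $x$ is
within distance $\sqrt h$ of $B_{\sqrt s}(x_0)$. Therefore
$B_{\sqrt s}(x_0)\cap B_{2\sqrt h}(x)$ contains a ball of diameter
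$\min\{\sqrt s,\sqrt h\}$. With $c:=c_0|B_{1/2}|\le c_0$ we conclude that
\[
 S(h)\chi_s(x)\ge c\,(sh)^{-d/2}\min\{s,h\}^{d/2}
 =c\max\{s,h\}^{-d/2}\ge c\,t^{-d/2}.\qedhere
\]
\end{proof}

\subsection{Doubling over scales}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
\emph{The estimate.} Take $C_d=\max\{16,2Kc^{-p}\}$, and set
\[
 a_k=2^kc\mu,\qquad t_0=\rho^2,\qquad
 t_{k+1}=t_k\exp\big(2a_k^{1-p}/c\big).
\]
Then $t_k\uparrow t_\infty:=\rho^2\exp(2Kc^{-p}\mu^{-2/d})\le\tau/16<R_0^2/16$.
We claim that $U(t)\ge a_k\chi_t$ for $t_k\le t\le R_0^2/16$. For $k=0$
this follows from the first bound in Lemma~\ref{lem:ball}. If it holds for
$k$ and $t_{k+1}\le t\le R_0^2/16$, then \eqref{integral} and the second
bound give
\[
 U(t)\ge a_k^p\int_{t_k}^tS(t-s)\chi_s\,\frac{\mathrm{d}s}s
 \ge c\,a_k^p\Big(\log\frac{t_{k+1}}{t_k}\Big)\chi_t=a_{k+1}\chi_t .
\]
So $U(t_\infty)$ is infinite on a ball, and
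$\Ts(u_0)\le t_\infty\le\tau$ by Theorem~\ref{thm:B}(a).

\emph{Optimality.} We use the supersolution of \cite{We81}. Let $w_0$ have
mass $\mu$, spread uniformly over $B_\rho(x_0)\subset\Omega$. By
\eqref{smooth} with $q=1$ and $q=\infty$, there is $b=b(d)$ with
$(S(t)w_0)^{p-1}\le b\mu^{2/d}/(t+\rho^2)$. The function
\[
 \alpha(t)=\Big[1-\frac{2b}d\,\mu^{2/d}\log\Big(1+\frac t{\rho^2}\Big)\Big]^{-d/2}
\]
solves $\alpha'=b\mu^{2/d}\alpha^p/(t+\rho^2)$ with $\alpha(0)=1$. Hence
$\alpha(t)S(t)w_0$ is a supersolution of \eqref{P} while the bracket is
positive, and
\[
 \Ts(w_0)\ge\Tmax(w_0)\ge
 \rho^2\Big[\exp\Big(\frac d{2b}\,\mu^{-2/d}\Big)-1\Big].
\]
Taking first $\mu$ and then $\rho$ small, we see that $\mu^{-2/d}$ cannot
be replaced in the theorem by $\mu^{-\beta}$ with $\beta<2/d$.
\end{proof}

\end{document}
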